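\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{Tverberg paths and cycles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each edge of a graph with vertices in $\rr^d$ is the diameter of a ball. We prove that every finite set in $\rr^d$ has a Hamiltonian path whose balls have a common point, and that it has such a Hamiltonian cycle once its size exceeds a polynomial in $d$. Both statements were known in the plane. We also construct sets of $n$ points for which no point lies in more than $O(n^{5/3})$ of the balls spanned by pairs.
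\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tve66} says that \textit{any $(r-1)(d+1)+1$ points of $\rr^d$ can be split into $r$ parts whose convex hulls share a point}. In a variation that goes back to Huemer, P\'erez-Lantero, Seara, and Silveira \cite{HPSS19}, the parts are pairs of points and the convex hulls are replaced by balls. Sober\'on and Tang \cite{ST21} allowed the pairs to form an arbitrary graph. We write $D(x,y)$ for the closed ball that has the segment $xy$ as a diameter.

\begin{definition}
A graph $G$ on a finite set $S\subset\rr^d$ is a \emph{Tverberg graph} for $S$ if
\[
\bigcap_{xy\in E(G)}D(x,y)\neq\emptyset .
\]
\end{definition}

Sober\'on and Tang proved that a planar set has a Hamiltonian cycle with this property if its size is odd, and a Hamiltonian path if its size is even. Pirahmad, Polyanskii, and Vasilevskii \cite{PPV24} obtained a Hamiltonian cycle for every planar set. In higher dimensions, there are always Tverberg graphs that are perfect matchings when $|S|$ is even \cite{PPV24}, and Tverberg graphs that are spanning trees \cite{BP24} (see \cite{ACM24} for the plane). The following question was raised in \cite{ST21}, and it appears again as \cite[Problem 9.1]{PPV24} and \cite[Open Problem 18]{Pol25}.

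\begin{problem}\label{prob:cycle}
Does every set of at least three points in $\rr^d$ have a Hamiltonian cycle that is a Tverberg graph?
\end{problem}

To our knowledge, neither this question nor its analogue for Hamiltonian paths had been answered for any $d\ge 3$, even for large sets. Our first result settles the case of paths, for all sets and in all dimensions.

\begin{theorem}\label{thm:path}
Let $S$ be a finite set of at least three points in $\rr^d$, and let $H$ be a Hamiltonian cycle on $S$ that maximizes the sum of the squared lengths of its edges. Then $H$ has an edge $e$ such that $H-e$ is a Tverberg graph. In particular, $S$ has a Hamiltonian path that is a Tverberg graph.
\end{theorem}

A Hamiltonian path is a spanning tree, and it contains a perfect matching when $|S|$ is even. So Theorem \ref{thm:path} provides both structures at once. The edge $e$ cannot be dispensed with: we give six points in $\rr^3$ for which $H$ is not a Tverberg graph. A different method answers Problem \ref{prob:cycle} in each dimension for all sufficiently large sets.

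\begin{theorem}\label{thm:cycle}
Every set of $n\ge (14(d+1))^{700}$ points in $\rr^d$ has a Hamiltonian cycle that is a Tverberg graph.
\end{theorem}

We have not tried to optimize the exponent. We also do not settle Problem \ref{prob:cycle} in full. For $d\geq3$ and smaller sets, we obtain all the edges of a Hamiltonian cycle except one.

Maximizing a sum of squared distances is an idea from the work on matchings \cite{HPSS19,PPV24}. There, any two edges may exchange endpoints. In a cycle, one of the two possible exchanges disconnects the graph, so we use exchanges of up to four edges. We combine them to rule out every weighting of the edges that could certify an empty intersection, except those with a unique heaviest edge. Convexity then shows that the heaviest edge is always the same.

For Theorem \ref{thm:cycle} we choose the common point first, as in \cite{ST21}. Matrix scaling and Brouwer's theorem give a point for which the balls containing it form a dense, well-connected graph that becomes regular after weighting its edges. We then show that such a graph is Hamiltonian. No argument based on dense graphs can be independent of the dimension, by our last result.

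\begin{theorem}\label{thm:sparse}
For every $n$ there is a set of $n$ points in $\rr^n$ all of whose Tverberg graphs have $O(n^{5/3})$ edges.
\end{theorem}

This disproves a conjecture of Polyanskii \cite[after Open Problem 19]{Pol25}, according to which there should always be a Tverberg graph with quadratically many edges.

Section \ref{sec:notation} contains notation and the results we quote. Theorem \ref{thm:path} is proved in Section \ref{sec:path} and Theorem \ref{thm:cycle} in Section \ref{sec:cycle}. The six-point example and the proof of Theorem \ref{thm:sparse} are in Section \ref{sec:remarks}.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $n=|S|$. No general position assumption is needed. We use constantly that
\[
p\in D(x,y)\iff \ip{x-p}{y-p}\le 0 .
\]
For $p\in\rr^d$, let $G_p$ be the graph on $S$ in which distinct points $x,y$ are adjacent when $p\in D(x,y)$. The Tverberg graphs for $S$ are the spanning subgraphs of the graphs $G_p$.

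Given segments $a_1b_1,\dots,a_mb_m$ and a probability vector $\lambda\in\rr^m$, put
\begin{equation}\label{eq:g}
g(\lambda)=\min_{p\in\rr^d}\ \sum_{i=1}^m\lambda_i\ip{a_i-p}{b_i-p}.
\end{equation}
The minimum is attained at $p=\frac12\sum_i\lambda_i(a_i+b_i)$. The function $g$ is concave, since it is a minimum of linear functions. The following criterion is the one behind the proofs in \cite{PPV24}.

\begin{claim}\label{claim:dual}
If $g(\lambda)\le0$ for every $\lambda$, then the balls $D(a_i,b_i)$ have a common point.
\end{claim}

\begin{proof}
Let $f_i(p)=\ip{a_i-p}{b_i-p}$, and let $q$ minimize $\max_i f_i$. There is a probability vector $\lambda$, supported on the indices where the maximum is attained at $q$, such that $\sum_i\lambda_i\nabla f_i(q)=0$. Then $q$ minimizes $\sum_i\lambda_if_i$, so $\max_if_i(q)=g(\lambda)\le 0$.
\end{proof}

For an integer $k\geq1$, a point has \emph{depth at least $k$} in a finite set $R\subset\rr^d$ if it lies in $\conv(R\setminus Y)$ whenever $|Y|<k$. Such points form a compact convex set. Rado's centerpoint theorem \cite{Rad46} says that this set is non-empty if $|R|\ge(d+1)k$.

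A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $B$ with $\tau m\le|B|\le(1-\tau)m$, at least $|B|+\nu m$ vertices have $\nu m$ or more in-neighbors in $B$. We use Lo and Patel's quantitative version of a theorem of K\"uhn, Osthus, and Treglown \cite{KOT10}.

\begin{theorem}[{\cite[Theorem 1.3]{LP18}}]\label{thm:LP}
Suppose that $4(\log^2 m/m)^{1/13}<\nu\le\tau\le\gamma/16<1/16$. Every robust $(\nu,\tau)$-outexpander on $m$ vertices whose in-degrees and out-degrees are all at least $\gamma m$ has a directed Hamiltonian cycle.
\end{theorem}

\section{Any number of points in $\rr^d$}\label{sec:path}

Let $H$ be as in Theorem \ref{thm:path}. Orient it, and let $e_1,\dots,e_n$ be its edges in cyclic order, where $e_i$ goes from $a_i$ to $b_i$. We call $a_i,b_i$ the \emph{ends} of $e_i$. We regard the $2n$ ends as different objects, although $b_i$ and $a_{i+1}$ are the same point. Let $g$ be the function \eqref{eq:g} for these $n$ segments. Most of this section is devoted to the next claim.

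\begin{claim}\label{claim:tie}
If the largest coordinate of $\lambda$ occurs at least twice, then $g(\lambda)\le0$.
\end{claim}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:path}]
The set $\Lambda=\{\lambda: g(\lambda)>0\}$ is convex, and hence connected. By Claim \ref{claim:tie} it is covered by the pairwise disjoint open sets
\[
W_i=\{\lambda:\lambda_i>\lambda_j\text{ for all }j\neq i\},\qquad i=1,\dots,n.
\]
Therefore $\Lambda\subset W_i$ for some $i$. It follows that $g(\lambda)\le0$ whenever $\lambda_i=0$, and Claim \ref{claim:dual} applies to the edges of $H-e_i$.
\end{proof}

Now fix $\lambda$ as in Claim \ref{claim:tie}. We choose the origin so that
\begin{equation}\label{eq:origin}
\sum_i\lambda_i(a_i+b_i)=0 .
\end{equation}
With $c_i=\ip{a_i}{b_i}$ we then have $g(\lambda)=\sum_i\lambda_ic_i$. For an end $u$ of $e_i$ and an end $v$ of $e_j$, define
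\[
[uv]=\ip uv-\frac{c_i+c_j}2 .
\]
Note that $[a_ib_i]=0$. We abbreviate $[ue_j]=[ua_j]+[ub_j]$ and $[e_ie_j]=[a_ie_j]+[b_ie_j]$.

For any Hamiltonian cycle, the sum of the squared lengths of the edges equals $2\sum_{x\in S}\|x\|^2-2\sum_{xy}\ip xy$, where the last sum runs over its edges. So $H$ minimizes that last sum. Suppose that we delete two or more edges from $H$ and pair up their ends so that the remaining paths, which may be single vertices, form one cycle. We call this an \emph{exchange}. By the choice of $H$,
\begin{center}
\emph{the sum of $[uv]$ over the new pairs $uv$ of an exchange is non-negative.}
\end{center}

We describe an exchange by listing the paths in their new cyclic order, with a bar for a reversed path. Deleting two edges $e_i,e_j$ and reversing one path gives
\[
O_{ij}:=[a_ia_j]+[b_ib_j]\ge0 .
\]
Let $i,j,k$ be distinct and in cyclic order. Deleting $e_i,e_j,e_k$ leaves paths $P_1,P_2,P_3$ that start at $b_i,b_j,b_k$, respectively. The orders $P_3P_2P_1$ and $P_3P_2\bar P_1$ give
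\begin{align*}
X(i,j,k)&:=[a_ib_j]+[a_kb_i]+[a_jb_k]\ge0,\\
Y(i,j,k)&:=[a_ib_j]+[a_ka_j]+[b_ib_k]\ge0 .
\end{align*}

We need two more expressions. If $i,j,k$ are in cyclic order, let
\[
U_i^{jk}=U_i^{kj}=[a_ie_j]+[b_ie_k].
\]
If $i,j,k,l$ are in cyclic order, let
\[
Q_{ijkl}=[e_ie_k]+[e_je_l].
\]
This depends only on the set $\{i,j,k,l\}$, and we allow its subscripts to be written in any order. A term $U_i^{jk}$ may be negative, but it can be compensated in two ways.

\begin{claim}\label{claim:exchange}
For distinct indices in any order, we have
\[
\textup{(a)}\ \ U_i^{jk}+U_j^{ik}\ge0,\qquad
\textup{(b)}\ \ Q_{ijkl}\ge0,\qquad
\textup{(c)}\ \ Q_{ijkl}+U_i^{jk}+U_l^{jk}\ge0 .
\]
\end{claim}

\begin{proof}
Part (a) is symmetric in $i,j$, so we may assume that $i,j,k$ are in cyclic order. Expanding both sides gives
\[
U_i^{jk}+U_j^{ik}=O_{ij}+X(i,j,k)+Y(i,j,k)\ge 0.
\]

For (b) and (c), rename the four indices $1,2,3,4$ in cyclic order. Delete the four edges, and let $P_t$ be the remaining path that starts at $b_t$. We have
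\[
Q_{1234}=O_{13}+O_{24}+\bigl([a_1b_3]+[a_4b_2]+[a_3b_1]+[a_2b_4]\bigr).
\]
The last term comes from the exchange $P_4P_3P_2P_1$, which proves (b).

Up to rotation, there are two cases in (c). If $\{j,k\}=\{2,4\}$, then
\begin{align*}
Q_{1234}+U_1^{24}+U_3^{24}={}&O_{13}+O_{24}+X(1,2,4)+X(3,4,2)\\
&+Y(3,1,2)+Y(1,3,4)\ge0.
\end{align*}
If $\{j,k\}=\{2,3\}$, then
\[
Q_{1234}+U_1^{23}+U_4^{23}=[a_1e_2]+[a_1e_3]+[b_4e_2]+[b_4e_3]+2[b_1e_3]+2[a_4e_2].
\]
This is the sum of the values of the following four exchanges:
\begin{align*}
P_4\bar P_1P_3P_2&:\quad [a_1a_2]+[b_1b_3]+[a_4b_2]+[a_3b_4],\\
\bar P_4\bar P_1P_3P_2&:\quad [b_4a_2]+[b_1b_3]+[a_4b_2]+[a_3a_1],\\
P_4P_3\bar P_1\bar P_2&:\quad [a_1b_3]+[a_4a_2]+[b_1a_3]+[b_2b_4],\\
\bar P_4P_3\bar P_1\bar P_2&:\quad [b_4b_3]+[a_4a_2]+[b_1a_3]+[b_2a_1].\qedhere
\end{align*}
\end{proof}

For an end $u$ of $e_i$, write $\lambda_u=\lambda_i$ and $c_u=c_i$. Cutting $H$ at the midpoints of two edges $e_k,e_l$ with $k<l$ splits the ends into two classes,
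\[
L_{kl}=\{b_k,a_{k+1},b_{k+1},\dots,b_{l-1},a_l\}
\]
and its complement $R_{kl}$. We will estimate in two ways the quantity
\[
\Psi=\sum_{k<l}\lambda_k\lambda_l\sum_{u\in L_{kl}}\ \sum_{v\in R_{kl}}\lambda_u\lambda_v[uv].
\]

\begin{claim}\label{claim:upper}
We have $\Psi\le-\Gamma g(\lambda)$, where $\Gamma=\frac13\left(1-\sum_i\lambda_i^3\right)$.
\end{claim}

\begin{proof}
By \eqref{eq:origin}, for each cut we have
\[
\sum_{u\in L_{kl}}\sum_{v\in R_{kl}}\lambda_u\lambda_v\ip uv=-\Bigl\|\sum_{u\in L_{kl}}\lambda_uu\Bigr\|^2\le0 .
\]
The other terms of $\Psi$ add up to $-\frac12\sum_u\lambda_uc_u\Gamma_u$. Here $\Gamma_u$ is the sum, over all cuts, of $\lambda_k\lambda_l$ times the total weight of the class that does not contain $u$. To compute $\Gamma_u$, shift the indices cyclically so that $u$ is $a_1$ or $b_n$. Then $u\in R_{kl}$ for all $k<l$, and
\[
\Gamma_u=\sum_{k<l}\lambda_k\lambda_l(\lambda_k+\lambda_l)+2\sum_{k<j<l}\lambda_k\lambda_j\lambda_l
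=\frac{\left(\sum_i\lambda_i\right)^3-\sum_i\lambda_i^3}3=\Gamma .
\]
Finally, $\frac12\sum_u\lambda_uc_u=g(\lambda)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:tie}]
Since $\lambda$ has at least two positive coordinates, $\Gamma>0$. It is therefore enough to show that $\Psi\ge0$.

Pairs $u,v$ on the same edge contribute nothing to $\Psi$. We group the other terms according to whether the two edges containing $u,v$ and the two edges of the cut have two, one, or no members in common. This gives
\begin{align*}
\Psi={}&\sum_{\{i,j\}}\lambda_i^2\lambda_j^2O_{ij}
+\sum_{\{i,j,k\}}\lambda_i\lambda_j\lambda_k\left(\lambda_iU_i^{jk}+\lambda_jU_j^{ik}+\lambda_kU_k^{ij}\right)\\
&+\sum_{\{i,j,k,l\}}\lambda_i\lambda_j\lambda_k\lambda_l\,Q_{ijkl}.
\end{align*}
Indeed, the cut at $e_i,e_j$ separates $a_i$ from $a_j$ and $b_i$ from $b_j$. If $i,j,k$ are in cyclic order, the cut at $e_i,e_k$ separates $a_i$ from $e_j$, and the cut at $e_i,e_j$ separates $b_i$ from $e_k$. Two edges are separated by a cut at two other edges exactly when the two pairs alternate along $H$.

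Choose a total order $\succ$ on the indices such that $i\succ j$ implies $\lambda_i\ge\lambda_j$. For $i\succ j\succ k$, Claim \ref{claim:exchange}(a) gives
\begin{align*}
\lambda_jU_i^{jk}+\lambda_jU_j^{ik}+\lambda_kU_k^{ij}
={}&\left(\lambda_j-\tfrac{\lambda_k}2\right)\left(U_i^{jk}+U_j^{ik}\right)\\
&+\tfrac{\lambda_k}2\left(U_i^{jk}+U_k^{ij}\right)+\tfrac{\lambda_k}2\left(U_j^{ik}+U_k^{ij}\right)\ge0 .
\end{align*}
We discard these terms and the terms $O_{ij}$. We group what is left of each triple, and each quadruple, according to its two lowest indices in the order $\succ$. We obtain
\begin{equation}\label{eq:grouped}
\Psi\ge\sum_{j\succ k}\lambda_j\lambda_k\Biggl(\ \sum_{i\succ j}\lambda_i(\lambda_i-\lambda_j)U_i^{jk}+\sum_{i\succ l\succ j}\lambda_i\lambda_lQ_{ijkl}\Biggr).
\end{equation}

Fix $j\succ k$, let $I=\{i:i\succ j\}$, and put $\delta_i=\lambda_i(\lambda_i-\lambda_j)\geq 0$ for $i\in I$. We now use the hypothesis on $\lambda$. If $I=\{i\}$, then $\delta_i=0$. If $|I|\ge2$, then the two largest numbers $\delta_i$ are equal. In either case, no $\delta_i$ exceeds half of their sum.

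Consequently, there are numbers $\omega_{il}=\omega_{li}\ge0$, for distinct $i,l\in I$, with $\sum_{l\neq i}\omega_{il}=\delta_i$. To see this when the sum is positive, divide a circle into arcs of lengths $\delta_i$, and let $\omega_{il}$ be the measure of the part of arc $i$ that is antipodal to arc $l$. These numbers satisfy
\[
\omega_{il}\le\min(\delta_i,\delta_l)\le\min(\lambda_i^2,\lambda_l^2)\le\lambda_i\lambda_l .
\]
The expression in parentheses in \eqref{eq:grouped} equals
\[
\sum_{i\succ l\succ j}\Bigl(\omega_{il}\bigl(Q_{ijkl}+U_i^{jk}+U_l^{jk}\bigr)+(\lambda_i\lambda_l-\omega_{il})Q_{ijkl}\Bigr),
\]
which is non-negative by parts (b) and (c) of Claim \ref{claim:exchange}.
\end{proof}

\section{A large number of points in $\rr^d$}\label{sec:cycle}

In this section we prove Theorem \ref{thm:cycle}. Set
\[
K=14(d+1),\qquad k=\left\lfloor\frac n{7(d+1)}\right\rfloor,
\]
and assume that $n\ge K^{700}$. Let $Z$ be the set of points of depth at least $k$ in $S$. It is compact, convex, and non-empty.

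We first show that $G_p$ has no sparse cut when $p\in Z$. The connectivity of graphs of this kind was used in \cite{PPV24,BP24}, and the use of disjoint convex hulls through $p$ to produce edges comes from \cite{ST21}.

\begin{claim}\label{claim:cuts}
Let $p\in Z$. For every partition of $S$ into two sets $A$ and $B$, the graph $G_p$ has at least $K^{-5}n\min(|A|,|B|)$ edges between $A$ and $B$.
\end{claim}

\begin{proof}
Let $r=\lceil k/(d+1)\rceil$, so that $r\ge n/(14(d+1)^2)$. By Carath\'eodory's theorem and the definition of depth, we can successively choose disjoint sets $T_1,\dots,T_r\subset S$, each of size at most $d+1$, and numbers $\alpha_u>0$ such that
\[
\sum_{u\in T_i}\alpha_u(u-p)=0\qquad\text{for each }i .
\]
Taking inner products with $v-p$ shows that each $v\in S\setminus T_i$ has a neighbor in $T_i$.

Suppose that at least $r/2$ of the sets $T_i$ are contained in $A$ or in $B$. Each of them meets at least $\min(|A|,|B|)$ edges of the cut, and an edge meets at most two of them. So the cut has at least $\frac r4\min(|A|,|B|)$ edges, which is enough.

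Otherwise, $s\ge r/2$ of the sets $T_i$ meet both $A$ and $B$. For these sets, define
\[
y_i=\sum_{u\in T_i\cap A}\alpha_u(u-p)=-\sum_{u\in T_i\cap B}\alpha_u(u-p).
\]
If $\ip{y_i}{y_j}\ge0$, then there is an edge between $T_i\cap A$ and $T_j\cap B$. No $d+2$ vectors in $\rr^d$ have pairwise negative inner products. By Tur\'an's theorem, at least $s^2/(d+1)$ ordered pairs $(i,j)$, including those with $i=j$, satisfy $\ip{y_i}{y_j}\ge0$. Different pairs give different edges, so the cut has at least
\[
\frac{r^2}{4(d+1)}\ge\frac{n^2}{784(d+1)^5}\ge K^{-5}n^2
\]
edges.
\end{proof}

Next we choose the point. For each $p$ we rescale a matrix associated with $G_p$ so that it becomes doubly stochastic, as in Sinkhorn's theorem \cite{Sin64}. We then move $p$ toward the vertices whose scaling factors are too large.

\begin{claim}\label{claim:scaling}
For distinct $u,v\in S$, let $\kappa_{uv}=\kappa_{vu}\colon Z\to(0,1]$ be a continuous function such that $\kappa_{uv}(p)=1$ whenever $uv\in E(G_p)$. Then there are a point $p\in Z$ and numbers $w_u$ such that, for all $u\in S$,
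\[
\frac1{K\sqrt n}\le w_u\le\frac K{\sqrt n}\qquad\text{and}\qquad\sum_{v\neq u}\kappa_{uv}(p)\,w_uw_v=1 .
\]
\end{claim}

\begin{proof}
For $p\in Z$, consider the following function of $t\in\rr^S$:
\[
\sum_{\{u,v\}}\left(\kappa_{uv}(p)\,e^{t_u+t_v}-\frac{t_u+t_v}{n-1}\right).
\]
Since $n\ge3$, the sums $t_u+t_v$ determine $t$. So the function is strictly convex, and it tends to infinity with $\|t\|$, uniformly in $p\in Z$. Its unique minimizer $t(p)$ is therefore continuous in $p$. The numbers $w_u(p)=e^{t_u(p)}$ satisfy the required equations, because the gradient vanishes at $t(p)$.

Define a continuous vector field on $Z$ by
\[
F(p)=\sum_{z\in S}\max\left(0,\ w_z(p)-\frac K{\sqrt n}\right)(z-p).
\]
By Brouwer's theorem, the map that sends $p$ to the point of $Z$ nearest to $p+F(p)$ has a fixed point. From now on $p$ denotes this point. It satisfies
\begin{equation}\label{eq:fixed}
\ip{F(p)}{q-p}\le0\qquad\text{for all }q\in Z .
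\end{equation}

Call $z\in S$ \emph{heavy} if $w_z>K/\sqrt n$, and suppose that there is a heavy point. Let $T=\{u\in S:w_u>1/(2\sqrt n)\}$. In the doubly stochastic matrix with entries $\kappa_{uv}w_uw_v$ and zero diagonal, each row outside $T$ has weight at most $1/4$ in the columns outside $T$. Thus $\frac34(n-|T|)\le|T|$, which gives $|T|\ge3n/7$. If a heavy point $z$ is adjacent in $G_p$ to $u\in T$, then $\kappa_{zu}w_zw_u>K/(2n)$. So $z$ has at most $2n/K=n/(7(d+1))$ neighbors in $T$.

By Carath\'eodory's theorem, $F(p)$ is a positive combination of vectors $z_1-p,\dots,z_m-p$, where the points $z_i$ are heavy and $1\le m\le d+1$. Let $R$ be obtained from $T$ by removing these points and their neighbors. Then
\[
|R|\ge\frac{3n}7-\frac n7-(d+1)\ge\frac n7\ge(d+1)k .
\]
Every $u\in R$ satisfies $\ip{z_i-p}{u-p}>0$ for all $i$, and hence $\ip{F(p)}{u-p}>0$. Let $q$ be a point of depth at least $k$ in $R$. Then $q\in Z\cap\conv R$, which contradicts \eqref{eq:fixed}.

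Therefore no point is heavy. The lower bound follows from $1\le w_u\sum_vw_v\le w_uK\sqrt n$.
\end{proof}

The last ingredient is a statement about weighted graphs. It is a weighted form of known results on dense regular graphs \cite{KLOS15,GL21,BJ26}. We follow the strategy of those papers, in which an almost bipartite graph is balanced by a linear forest, that is, by a union of vertex-disjoint paths. For a matrix $\mu$ we write $\mu(A,B)=\sum_{u\in A}\sum_{v\in B}\mu_{uv}$.

\begin{claim}\label{claim:ham}
Let $M\ge48$, and let $V$ be a set of size $n\ge M^{100}$. Let $\mu$ be a symmetric doubly stochastic matrix indexed by $V$, with zero diagonal and entries at most $M/n$. Suppose that
\begin{equation}\label{eq:cut}
\mu(A,A^c)\ge\frac{\min(|A|,|A^c|)}M\qquad\text{for all }A\subset V .
\end{equation}
Then the graph $G$ whose edges are the pairs $uv$ with $\mu_{uv}>0$ is Hamiltonian.
\end{claim}

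\begin{proof}
Set $\gamma=1/(3M)$, $\tau=M^{-2}$, $\varepsilon=M^{-4}$, and $\nu=M^{-7}$. For every $m\ge n/3$ we have $m/\log^2m>M^{96}>4^{13}\nu^{-13}$, so the numerical conditions of Theorem \ref{thm:LP} hold.

Every vertex of $G$ has degree at least $n/M$. For $B\subset V$, let $R(B)$ be the set of vertices with at least $\nu n$ neighbors in $B$. Then
\begin{equation}\label{eq:robust}
\mu(B,R(B)^c)\le M\nu n .
\end{equation}
If $|R(B)|\ge|B|+\nu n$ whenever $\tau n\le|B|\le(1-\tau)n$, we replace each edge by two opposite arcs and apply Theorem \ref{thm:LP}. So we may assume that some $B$ in this range has $|R(B)|<|B|+\nu n$.

We first show that $G$ is almost bipartite. Write $R=R(B)$. Since $\mu$ is doubly stochastic, \eqref{eq:robust} gives
\[
\Delta:=\mu(B,R^c)+\mu(B^c,R)=2\mu(B,R^c)+|R|-|B|\le3M\nu n .
\]
Both $C=B\cap R$ and $C=B\cup R$ satisfy $\mu(C,C^c)\le\Delta$. By \eqref{eq:cut}, each of these two cuts has a side of size at most $3M^2\nu n<\tau n$. As $|B|,|B^c|\ge\tau n$, the small sides are $B\cap R$ and $(B\cup R)^c$. Hence
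\[
\mu(B,B)+\mu(B^c,B^c)\le\Delta+|B\cap R|+|(B\cup R)^c|\le\varepsilon n .
\]

Choose a partition $V=U\cup W$ with $|U|\ge|W|$ that minimizes $\mu(U,U)+\mu(W,W)$. This minimum is at most $\varepsilon n$. Every vertex sends at least half of its weight to the opposite side, so it has at least $n/(2M)$ neighbors there. Put $m=|W|$ and
\[
h=|U|-|W|=\mu(U,U)-\mu(W,W)\le\varepsilon n .
\]
In particular, $n/3\le m\le n/2$.

Next we balance the two sides. Let $L$ be a maximal linear forest in $G[U]$. By maximality, $\deg_L u+\deg_L v\ge2$ for every edge $uv$ of $G[U]$. Therefore
\[
h\le\mu(U,U)\le\sum_{u\in U}\mu(\{u\},U)\deg_L u\le\frac12\sum_{u\in U}\deg_L u=|E(L)| .
\]
Keeping exactly $h$ edges of $L$, we partition $U$ into $m$ paths, where a path may be a single vertex. Orient these paths. Let $U^-$ be the set of their first vertices and $U^+$ the set of their last vertices. Each of these sets omits $h$ vertices of $U$. So every vertex of $W$ has at least $n/(3M)$ neighbors in each of $U^-$ and $U^+$.

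Now let $A\subset W$ satisfy $\tau m\le|A|\le(1-\tau)m$, and put $N=R(A)\cap U$. By \eqref{eq:robust} we have $\mu(A,U\setminus N)\le\varepsilon n$. Thus $\mu(A,N)\ge|A|-2\varepsilon n$, and $\mu(N,W\setminus A)\le|N|-|A|+2\varepsilon n$. Both sides of the cut defined by $C=A\cup N$ have size at least $\tau n/3$. By \eqref{eq:cut},
\[
16\varepsilon n\le\frac{\tau n}{3M}\le\mu(C,C^c)\le|N|-|A|+4\varepsilon n .
\]
It follows that
\begin{equation}\label{eq:expand}
|R(A)\cap U^-|\ge|A|+\varepsilon n\qquad\text{and}\qquad|R(A)\cap U^+|\ge|A|+\varepsilon n .
\end{equation}

There is a perfect matching between $W$ and $U^+$. Indeed, Hall's condition for $A\subset W$ follows from \eqref{eq:expand} when $\tau m\le|A|\le(1-\tau)m$. For smaller $A$ it follows from the degrees of the vertices of $W$. For larger $A$, every vertex of $U^+$ has a neighbor in $A$. Extending each path by its matching edge, we partition $V$ into $m$ paths from $U^-$ to $W$.

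Form a digraph on these paths, with an arc from $P$ to $P'\ne P$ if the last vertex of $P$ is adjacent to the first vertex of $P'$. Its in-degrees and out-degrees are at least $n/(3M)-1\ge\gamma m$. Since $\nu n-1\ge\nu m$, it is a robust $(\nu,\tau)$-outexpander by \eqref{eq:expand}. Theorem \ref{thm:LP} gives a directed Hamiltonian cycle. Joining the paths in that order gives a Hamiltonian cycle of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
For each positive integer $\beta$, apply Claim \ref{claim:scaling} to
\[
\kappa_{uv}(p)=\exp\bigl(-\beta\max(0,\ip{u-p}{v-p})\bigr).
\]
We obtain a point $p_\beta\in Z$ and a symmetric doubly stochastic matrix $\mu^\beta$ with zero diagonal, whose other entries are $\mu^\beta_{uv}=\kappa_{uv}(p_\beta)w_uw_v$. These satisfy
\begin{equation}\label{eq:entries}
\frac{\kappa_{uv}(p_\beta)}{K^2n}\le\mu^\beta_{uv}\le\frac{K^2\kappa_{uv}(p_\beta)}n .
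\end{equation}
The edges of $G_{p_\beta}$ have weight at least $1/(K^2n)$. By Claim \ref{claim:cuts}, the matrix $\mu^\beta$ satisfies \eqref{eq:cut} with $M=K^7$. Its entries are at most $M/n$.

Along a subsequence, $p_\beta\to p$ and $\mu^\beta\to\mu$. The matrix $\mu$ satisfies the hypotheses of Claim \ref{claim:ham}, so its support contains a Hamiltonian cycle. If $\ip{u-p}{v-p}>0$, then \eqref{eq:entries} shows that $\mu_{uv}=0$. Hence this cycle is contained in $G_p$.
\end{proof}

\section{Examples and remarks}\label{sec:remarks}

We first show that the cycle $H$ in Theorem \ref{thm:path} need not be a Tverberg graph. For large $N$, consider the points
\begin{align*}
u_1&=(N,13,1),& u_2&=(0,N,-9),& u_3&=(1,-13,N),\\
v_1&=(-4N,0,-6),& v_2&=(-9,-N,0),& v_3&=(-6,0,-4N).
\end{align*}
The three inner products $\ip{u_i}{v_i}$ are at most $-N^2$. Every other inner product of two distinct points has the form $tN+O(1)$, with $t$ given by the following tables:
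\[
\begin{array}{c|rr} &u_2&v_2\\\hline u_1&13&-22\\ v_1&0&36\end{array}\qquad\quad
\begin{array}{c|rr} &u_3&v_3\\\hline u_1&2&-10\\ v_1&-10&48\end{array}\qquad\quad
\begin{array}{c|rr} &u_3&v_3\\\hline u_2&-22&36\\ v_2&13&0\end{array}
\]
Since $H$ minimizes the sum of the inner products along its edges, it contains the three edges $u_iv_i$. There are eight ways to complete them to a cycle, and the corresponding sums of the values of $t$ are $2,3,3,4,4,4,74,74$. The minimum is attained by the edges $u_1u_3$, $v_1u_2$, and $v_2v_3$. We have
\[
4(u_1+u_3)+(v_1+u_2)+(v_2+v_3)=(-11,0,-11).
\]
So for every $p\in\rr^3$,
\[
4\ip{u_1-p}{u_3-p}+\ip{v_1-p}{u_2-p}+\ip{v_2-p}{v_3-p}\ge8N-O(1)>0 .
\]
Thus the balls of these three edges have no common point.

Next, we construct sets whose Tverberg graphs are all sparse.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We may assume that $n$ is large. Let $\varepsilon=n^{-1/3}$, and let $J$ be the $n\times n$ all-ones matrix. Let $A$ be the adjacency matrix of a random graph $F$ on $n$ vertices with edge probability $\varepsilon$. With high probability, $F$ has at most $\varepsilon n^2$ edges and the operator norm $\sigma=\|A-\varepsilon J\|$ is $O(\sqrt{\varepsilon n})=O(n^{1/3})$; see \cite{Vu07}. Fix such a graph.

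The matrix $\sigma I+\varepsilon J-A$ is positive semidefinite and has norm at most $2\sigma$. It is therefore the Gram matrix of points $x_1,\dots,x_n\in\rr^n$ such that
\begin{equation}\label{eq:frame}
\sum_i\ip{x_i}p^2\le2\sigma\|p\|^2\qquad\text{for all }p .
\end{equation}
These points are distinct, since $\|x_i-x_j\|^2\geq2\sigma>0$ for $i\ne j$.

Fix $p$, and suppose that $x_ix_j\in E(G_p)$ but $ij\notin E(F)$. Then $\ip{x_i}{x_j}=\varepsilon$, so
\[
\ip{x_i}p+\ip{x_j}p\ge\varepsilon+\|p\|^2\ge2\sqrt\varepsilon\,\|p\| .
\]
Hence $p\neq0$, and one of $x_i,x_j$ has inner product at least $\sqrt\varepsilon\,\|p\|$ with $p$. By \eqref{eq:frame}, at most $2\sigma/\varepsilon$ points have this property. So $G_p$ has at most $\varepsilon n^2+2\sigma n/\varepsilon=O(n^{5/3})$ edges.
\end{proof}

The two examples show where each method stops. A complete solution of Problem \ref{prob:cycle} cannot always use the cycle of Theorem \ref{thm:path}, and it cannot rely on $G_p$ being dense. By Theorem \ref{thm:cycle}, a counterexample with $n$ points would have to span an affine space of dimension at least $n^{1/700}/14-1$. This suggests an intermediate question.

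\begin{problem}
Is there a constant $n_0$, independent of $d$, such that every set of at least $n_0$ points in $\rr^d$ has a Hamiltonian cycle that is a Tverberg graph?
\end{problem}

\begin{thebibliography}{KLOS15}

\bibitem[ACM24]{ACM24} A.~K. Abu-Affash, P. Carmi, and M. Maman, \emph{Piercing diametral disks induced by edges of maximum spanning trees}, J. Graph Algorithms Appl. \textbf{28} (2024), no.~3, 3--10.

\bibitem[BJ26]{BJ26} D. Brada\v{c} and O. Janzer, \emph{Hamiltonicity of regular sublinear expanders}, arXiv:2605.15043 (2026).

\bibitem[BP24]{BP24} P. Barabanshchikova and A. Polyanskii, \emph{Intersecting diametral balls induced by a geometric graph II}, Discrete Math. \textbf{347} (2024), arXiv:2303.10706.

\bibitem[GL21]{GL21} V. Gruslys and S. Letzter, \emph{Cycle partitions of regular graphs}, Combin. Probab. Comput. \textbf{30} (2021), arXiv:1808.00851.

\bibitem[HPSS19]{HPSS19} C. Huemer, P. P\'erez-Lantero, C. Seara, and R.~I. Silveira, \emph{Matching points with disks with a common intersection}, Discrete Math. \textbf{342} (2019), 1885--1893.

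\bibitem[KLOS15]{KLOS15} D. K\"uhn, A. Lo, D. Osthus, and K. Staden, \emph{The robust component structure of dense regular graphs and applications}, Proc. Lond. Math. Soc. \textbf{110} (2015), arXiv:1401.0424.

\bibitem[KOT10]{KOT10} D. K\"uhn, D. Osthus, and A. Treglown, \emph{Hamiltonian degree sequences in digraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 367--380.

\bibitem[LP18]{LP18} A. Lo and V. Patel, \emph{Hamilton cycles in sparse robustly expanding digraphs}, Electron. J. Combin. \textbf{25} (2018), arXiv:1507.04472.

\bibitem[Pol25]{Pol25} A. Polyanskii, \emph{No-dimensional Tverberg-type problems}, arXiv:2506.13451 (2025).

\bibitem[PPV24]{PPV24} O. Pirahmad, A. Polyanskii, and A. Vasilevskii, \emph{Intersecting diametral balls induced by a geometric graph}, Discrete Comput. Geom. \textbf{71} (2024), arXiv:2108.09795.

\bibitem[Rad46]{Rad46} R. Rado, \emph{A theorem on general measure}, J. London Math. Soc. \textbf{21} (1946), 291--300.

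\bibitem[Sin64]{Sin64} R. Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem[ST21]{ST21} P. Sober\'on and Y. Tang, \emph{Tverberg's theorem, disks, and Hamiltonian cycles}, Ann. Comb. \textbf{25} (2021), arXiv:2011.12218.

\bibitem[Tve66]{Tve66} H. Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

\bibitem[Vu07]{Vu07} V.~H. Vu, \emph{Spectral norm of random matrices}, Combinatorica \textbf{27} (2007), 721--736.

\end{thebibliography}

\end{document}
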